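\documentclass{amsart}
\usepackage{amssymb}

\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\Id{\operatorname{Id}}
\newcommand\codim{\operatorname{codim}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Resolution of group actions by codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Albin and Melrose that a smooth
action of a compact Lie group on a compact manifold with corners has a
canonical resolution, with a unique isotropy type and with compatible
equivariant fibrations of the new boundary faces. The blow ups are indexed
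by one integer, the codimension of the isotropy type. So indexed, the
construction commutes with passage to a slice, and all the boundary
fibrations can be read off from a single local formula. The same formula
identifies their fibers and shows that they descend to the orbit space.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When a compact Lie group $G$ acts smoothly on a manifold $M$ with all
isotropy groups conjugate, the orbits are the fibers of a bundle over a
smooth quotient. A general action can be reduced to this case by blow up.
A precise form of the reduction is due to Albin and Melrose
\cite[Theorem 7.5]{AM}. If $M$ is a compact manifold with corners and the
action is boundary intersection free, then repeated radial blow up of
minimal isotropy types leads to a canonical manifold $Y(M)$ with a unique
isotropy type. Its new boundary hypersurfaces carry equivariant fibrations
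which are compatible at the corners. The purpose of this note is to give a
short, self-contained proof of that theorem.

Successive removal of strata goes back at least to J\"anich \cite{Janich};
see also Field \cite{Field} and Duistermaat and Kolk \cite{DK}. Apart from
\cite{AM}, the closest work is that of Davis \cite{Davis}, who describes the
faces of his `closed strata' as fiber bundles associated to the normal
representations. Our main formula is a local description of the same kind.
The ordering by codimension and the labelling of the faces used below appear
in the summary of \cite{AM} given by Dimakis and Melrose \cite{DM}. Blowing
up the maximum locus of an invariant, so as to obtain a functorial procedure,
is a standard device in algebraic geometry, and our invariant is the analogue
of the `codimension of stackiness' of Bergh and Rydh \cite{BR}. Related
functoriality statements are proved by Posthuma, Tang and Wang \cite{PTW} for
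projective blow up of groupoids and by Ayala, Francis and Tanaka \cite{AFT}
for stratified spaces. The contribution here is to make such functoriality,
which takes three lines to check, do the work of the induction in \cite{AM}.

Let $\nu(p)$ be the dimension of the non-trivial part of the representation
of the isotropy group $G_p$ on the normal space to the orbit of $p.$ Starting
from $M_m=M,$ $m=\dim M,$ we set
\begin{equation*}
B_k=\{\nu=k\}\subset M_k,\qquad M_{k-1}=[M_k;B_k],\qquad Y(M)=M_0=B_0.
\end{equation*}
Since $\nu$ is unchanged on passing to a slice, the $k$th step for $M$ is
also the $k$th step for every slice. Consequently, over a tube around a point
of $B_k$ with isotropy group $K$ and normal sphere $S,$
\begin{equation*}
B_j=[0,\infty)\times C\times\big(G\times_KB_j(S)\big),\qquad 0\le j<k,
\end{equation*}
where $B_k$ is $C\times G/K.$ For $j=0$ this exhibits the boundary fibration
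over $B_k,$ and for $j>0$ it exhibits the compatibility maps. The required
diagrams commute because every arrow is the restriction of a blow-down map.

The argument in \cite{AM} carries the fibrations through the induction. Each
new center is shown to be transversal to all the earlier fibers, and the
structure is then lifted to the blow up. The underlying local theory is
derived from boundary product structures, product-type metrics and doubling.
None of these steps is needed here. Neither the finiteness of the set of
isotropy types nor the principal orbit theorem is assumed, and the only
substantial tools are averaging and the inverse function theorem.

Blow up is recalled in \S\ref{sec:blow} and the definition of a full
resolution in \S\ref{sec:struct}. The function $\nu$ and the tube theorem are
treated in \S\ref{sec:tubes}. The resolution is constructed, and the theorem
proved, in \S\ref{sec:res}. The passage to the quotient is in
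\S\ref{sec:quot}.

\section{Corners and blow up}\label{sec:blow}

All manifolds may have corners. They are locally modelled on
$[0,\infty)^l\times\bbR^{m-l},$ have embedded boundary hypersurfaces, and
need not be connected or, unless so stated, compact. A \emph{collective
boundary hypersurface} is a union of disjoint boundary hypersurfaces.
Equivalently, it is a closed set given near each of its points by the
vanishing of one boundary coordinate. By a partition of unity it has a
\emph{defining function}, that is, a smooth $x\ge0$ which vanishes exactly
there and has $dx\ne0$ there.

A subset $X\subset M$ is an \emph{interior p-submanifold} if near each of its
points the pair $(M,X)$ has the form $(C\times\bbR^k,C\times\{0\}),$ with $C$
a manifold. If $X$ is closed and the codimension $k$ is everywhere positive,
the \emph{blow up} $[M;X]$ is formed by replacing each such model by
$C\times[0,\infty)\times\bbS^{k-1},$ with blow-down map
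$(c,r,\theta)\mapsto(c,r\theta).$ We set $[M;\emptyset]=M.$

Suppose a diffeomorphism $(c,w)\mapsto(c',w')$ of local models preserves
$\{w=0\}.$ By Taylor's formula $w'(c,r\theta)=r\,a(c,r,\theta)$ with $a$
smooth, and $a\neq0$ at $r=0$ because the differential is invertible on the
normal space. The map therefore lifts to $(c',r|a|,a/|a|),$ which is smooth,
also in any parameters. Thus $[M;X]$ is well defined, and a smooth group
action preserving $X$ lifts uniquely to it.

The following facts are visible in the local model. Blow up commutes with
restriction to open sets and with products,
$[C\times M;C\times X]=C\times[M;X].$ The blow-down map is proper and
surjective, and is a diffeomorphism over $M\setminus X.$ The boundary
hypersurfaces of $[M;X]$ are partitioned into collective ones, namely the
preimage of $X$ (the \emph{front face}) and the preimages of the boundary
hypersurfaces of $M.$

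\section{Resolution structures}\label{sec:struct}

Let $G$ be a compact Lie group. A \emph{$G$-manifold} is a manifold with a
smooth action which is \emph{boundary intersection free}, meaning that the
boundary hypersurfaces can be partitioned into invariant collective ones. An
invariant interior p-submanifold of a $G$-manifold is again a $G$-manifold
and, by \S\ref{sec:blow}, so is the blow up along it.

A \emph{$G$-component} is the union of the translates of a connected
component, and $M$ is \emph{$G$-connected} if it has only one, that is, if
$G\backslash M$ is connected. An \emph{isotropy type} consists of all the
points with isotropy group conjugate to a given isotropy group $K.$ It is
\emph{minimal} if no isotropy group properly contains $K.$ A proper closed
subgroup of $K$ has lower dimension or fewer components than $K,$ so it is
never conjugate to $K.$ A \emph{fibration} $\phi$ is a smooth, surjective,
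locally trivial map with fibers of a fixed dimension, written $\codim\phi.$

\begin{definition}[{\cite[Definitions 3.3, 7.2, 7.3]{AM}}]\label{def:full}
Let $Y$ be obtained from $M$ by successive blow up of closed invariant
interior p-submanifolds. It is a \emph{full resolution} of $M$ if it has a
unique isotropy type and the boundary hypersurfaces created by the blow ups
are partitioned into invariant collective hypersurfaces $H_\alpha,$ with
equivariant fibrations $\phi_\alpha:H_\alpha\longrightarrow B_\alpha$ such
that:
\begin{enumerate}
\item[i)] Each $B_\alpha$ has a unique isotropy type, and this type does not
occur in $Y.$
\item[ii)] If $\alpha\ne\gamma$ and $H_\alpha\cap H_\gamma\ne\emptyset$ then
$\codim\phi_\alpha\ne\codim\phi_\gamma.$ If
$\codim\phi_\alpha$ is the smaller, then
$B_{\alpha\gamma}=\phi_\alpha(H_\alpha\cap H_\gamma)$ is a collective boundary
hypersurface of $B_\alpha,$ and there is a fibration
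$\phi_{\alpha\gamma}:B_{\alpha\gamma}\longrightarrow B_\gamma$ with
$\phi_\gamma=\phi_{\alpha\gamma}\circ\phi_\alpha$ on $H_\alpha\cap H_\gamma.$
In particular $\phi_\gamma(H_\alpha\cap H_\gamma)=B_\gamma.$
\end{enumerate}
The fibrations $\phi_\alpha$ constitute the \emph{resolution structure}.
\end{definition}

\begin{remark}
Two conventions are implicit in \cite{AM}, and the theorem is false without
them. First, fibrations are required only on the new hypersurfaces; the
induction in \cite{AM} likewise begins with none. Indeed, for the trivial
action on an interval, no fibration of the end points satisfies i). Secondly,
the $G$-components of $M$ are to be treated separately, since no blow up gives
a unique isotropy type to the disjoint union of a free orbit and a fixed
point. As in \cite{DM}, we therefore state the theorem for $G$-connected $M.$
In general it applies to each $G$-component.
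\end{remark}

\section{Invariant tubes}\label{sec:tubes}

For a point $p$ of a $G$-manifold let $N_p=T_pM/T_p(Gp),$ a representation of
$G_p,$ and define the $G$-invariant function
\begin{equation*}
\nu(p)=\dim N_p-\dim N_p^{G_p}.
\end{equation*}

Given a closed subgroup $K\subset G,$ a manifold $C$ and a $K$-manifold $Z,$
consider the $G$-manifold
\begin{equation*}
T(Z)=C\times(G\times_KZ),
\end{equation*}
where $G$ acts trivially on $C.$ It is a bundle over $C\times G/K$ with fiber
$Z,$ trivialized by local sections of $G\longrightarrow G/K.$ The isotropy
group of $(c,[g,z])$ is $gK_zg^{-1}.$ Since blow up is local and commutes
with products,
\begin{equation}\label{eq:blowT}
[T(Z);T(X)]=T([Z;X])
\end{equation}
for any closed $K$-invariant interior p-submanifold $X\subset Z$ of positive
codimension.

\begin{lemma}\label{lem:nu}
On $T(Z)$ one has $\nu(c,[g,z])=\nu(z),$ where the right side refers to the
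action of $K$ on $Z.$
\end{lemma}

\begin{proof}
By invariance we may take $g=1.$ The tangent space to $G\times_KZ$ at $[1,z]$
is $(\mathfrak g\oplus T_zZ)/\mathfrak k,$ and its quotient by the image of
$\mathfrak g$ is $T_zZ/T_z(Kz)=N_z.$ So the normal space to the orbit of
$(c,[1,z])$ is $T_cC\oplus N_z,$ and the isotropy group $K_z$ acts trivially
on the first summand.
\end{proof}

The next result is the classical tube theorem (compare
\cite[Theorem 2.4.1]{DK}). The usual proof works in the presence of corners
if boundary defining functions are carried along as parameters.

\begin{proposition}\label{prop:tube}
Let $p$ be a point of a $G$-manifold and $K=G_p.$ There are an orthogonal
representation $W$ of $K$ with $W^K=0,$ a manifold
$C=[0,\infty)^l\times\bbR^e,$ and an equivariant diffeomorphism of $T(W)$
onto an open neighborhood of $p$ which sends $(0,[1,0])$ to $p.$
\end{proposition}

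\begin{proof}
Partition the boundary into invariant collective hypersurfaces. Let
$x=(x_1,\dots,x_l)$ be defining functions for those containing $p,$ made
$G$-invariant by averaging. They serve as boundary coordinates at $p.$ The
subspace $V=\ker dx\subset T_pM$ is $K$-invariant and contains $T_p(Gp).$
Choose a smooth map $y:M\longrightarrow V$ with $y(p)=0$ and $dy=\Id$ on $V.$
Replacing $y(q)$ by $\int_Kh^{-1}y(hq)\,dh$ keeps these properties and makes
$y$ equivariant under $K.$ Then $(x,y)$ is a $K$-equivariant chart at $p$
with values in $[0,\infty)^l\times V.$ Let $\sigma$ be its inverse.

Using a $K$-invariant inner product, split $V=T_p(Gp)\oplus E\oplus W$ with
$K$ acting trivially on $E$ and $W^K=0.$ Put $C=[0,\infty)^l\times E.$ For
small $c\in C$ and $w\in W$ the map
\begin{equation*}
(c,[g,w])\longmapsto g\,\sigma(c,w)
\end{equation*}
is well defined and equivariant. It preserves $x$ and has invertible
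differential at $(0,[1,0]).$ By the inverse function theorem, with $x$ as a
parameter, and by equivariance, it is a local diffeomorphism along the
compact orbit $\{0\}\times G/K,$ on which it is injective. For small $\eps$
it therefore maps the region $|c|,|w|<\eps$ diffeomorphically onto an open
set. Radial rescaling of $c$ and of $w$ identifies this region with $T(W).$
\end{proof}

We call such a neighborhood a \emph{tube centered at} $p$ and call
$T(0)=C\times G/K$ its \emph{core}. If $W\ne0$ and $S\subset W$ is the unit
sphere, then \eqref{eq:blowT} gives
\begin{equation}\label{eq:polar}
[T(W);T(0)]=T([0,\infty)\times S)=[0,\infty)\times C\times(G\times_KS).
\end{equation}

\begin{corollary}\label{cor:tube}
On the core of a tube, $\nu=\dim W$ and the isotropy groups are conjugate to
$K.$ On \eqref{eq:polar}, and in particular on the complement of the core,
$\nu<\dim W$ and the isotropy groups are conjugate to proper subgroups of $K.$
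\end{corollary}

\begin{proof}
Since $W^K=0,$ the value of $\nu$ at $0\in W$ is $\dim W,$ and $K$ has no
fixed point in $S.$ On $S$ we have $\nu\le\dim S<\dim W.$ Now apply
Lemma~\ref{lem:nu}.
\end{proof}

Thus $\nu(p)$ is the codimension at $p$ of the isotropy type through $p.$

\section{Resolution of $G$-actions}\label{sec:res}

Let $M$ be a $G$-manifold. We define $G$-manifolds $M_k,$ with $\nu\le k$ on
$M_k,$ by descending induction, taking $M_k=M$ for all $k\ge\dim M.$ Given
$M_k,$ put
\begin{equation*}
B_k=B_k(M)=\{p\in M_k;\ \nu(p)=k\}.
\end{equation*}
By Corollary~\ref{cor:tube}, a tube centered outside $B_k$ misses $B_k,$ and
a tube centered on $B_k$ meets it exactly in the core. So $B_k$ is a closed
invariant interior p-submanifold of codimension $k,$ possibly empty, on which
the isotropy type is locally constant. For $k\ge1$ put
\begin{equation*}
M_{k-1}=[M_k;B_k].
\end{equation*}
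The same corollary shows that $\nu\le k-1$ on $M_{k-1}.$ The last space is
$Y(M)=M_0=B_0.$ No choices have been made, so equivariant diffeomorphisms
lift to every stage. By induction, the blow-down map $M_k\longrightarrow M$
is a diffeomorphism over $\{\nu\le k\},$ and the preimage of $\{\nu>k\}$ is
the union of the lifted front faces.

\begin{lemma}\label{lem:funct}
If $U\subset M$ is open and invariant, then $U_k$ and $B_k(U)$ are the parts
of $M_k$ and $B_k(M)$ over $U.$ For any $C,$ $K$ and $Z,$
\begin{equation*}
T(Z)_k=T(Z_k),\qquad B_k(T(Z))=T(B_k(Z)),
\end{equation*}
compatibly with the blow-down maps.
\end{lemma}

\begin{proof}
This is trivial for large $k.$ If it holds for the $k$th spaces then it holds
for the $k$th centers, by the locality of $\nu$ and Lemma~\ref{lem:nu}. It
then holds for the $(k-1)$st spaces, by the locality of blow up and
\eqref{eq:blowT}.
\end{proof}

For $0\le j<k$ let $\beta_{jk}:M_j\longrightarrow M_k$ be the iterated
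blow-down map and set
\begin{equation*}
B_{jk}=B_j\cap\beta_{jk}^{-1}(B_k),\qquad
\phi_{jk}=\beta_{jk}\big|_{B_{jk}}:B_{jk}\longrightarrow B_k.
\end{equation*}
These sets are closed and invariant, and the maps are equivariant. We write
$H_k=B_{0k}$ and $\phi_k=\phi_{0k},$ so that $H_k$ is the lift to $Y(M)$ of
the front face over $B_k.$ For $i<j<k$ the identity
$\beta_{ik}=\beta_{jk}\circ\beta_{ij}$ gives
\begin{equation}\label{eq:comm}
B_{ij}\cap B_{ik}=\phi_{ij}^{-1}(B_{jk}),\qquad
\phi_{ik}=\phi_{jk}\circ\phi_{ij}\ \text{ on this set.}
\end{equation}

\begin{proposition}\label{prop:fib}
For $0\le j<k,$ the set $B_{jk}$ is a collective boundary hypersurface of
$B_j$ and $\phi_{jk}$ is locally trivial. Its fiber over $p\in B_k$ is
$B_j(S),$ which may be empty if $j>0,$ where $S$ is the $G_p$-sphere of a
tube in $M_k$ centered at $p.$ In particular $\phi_k$ is a fibration with
fiber $Y(S),$ and $\codim\phi_k=k-1.$
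\end{proposition}

\begin{proof}
Let $U=T(W)\subset M_k$ be the tube, so $\dim W=k.$ The part of $M_{k-1}$
over $U$ is \eqref{eq:polar}. Since $\nu\le k-1$ there, the remaining steps
over $U$ are just the construction applied to \eqref{eq:polar}.
Lemma~\ref{lem:funct}, with $[0,\infty)\times C$ in place of $C$ and $Z=S,$
shows that the part of $B_j$ over $U$ is
\begin{equation}\label{eq:main}
[0,\infty)\times C\times\big(G\times_KB_j(S)\big),\qquad
\beta_{jk}(r,c,[g,z])=(c,[g,r\bar z]),
\end{equation}
where $\bar z\in S$ is the blow-down of $z.$ Hence $B_{jk}$ is $\{r=0\},$ and
$\phi_{jk}$ is the bundle projection of $C\times(G\times_KB_j(S))$ onto
$C\times G/K=B_k\cap U.$
\end{proof}

The next result compares this construction with the one in \cite{AM}.

\begin{proposition}\label{prop:min}
Let $M$ be $G$-connected and let $X\ne M$ be a minimal isotropy type. Then
$X$ is a closed interior p-submanifold of everywhere positive codimension,
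and there is a unique diffeomorphism $Y([M;X])\cong Y(M)$ over $M.$ It is
equivariant and induces identifications
\begin{equation}\label{eq:split}
B_k(M)=\{p\in X;\ \nu(p)=k\}\sqcup B_k([M;X]),\qquad k\ge1.
\end{equation}
Over the first piece $\phi_k$ is the blow-down map to $M.$ Over the second it
is the map $\phi_k$ of $[M;X].$
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:tube} and minimality, a tube centered outside $X$
misses $X.$ A tube centered on $X$ meets it exactly in the core. So $X$ is a
closed interior p-submanifold of codimension $\nu.$ The invariant set
$X\cap\{\nu=0\}$ is open and closed in $M$ and is not all of $M,$ so it is
empty.

By Lemma~\ref{lem:funct} the constructions for $M$ and for $[M;X]$ may be
compared locally over $M.$ Over $M\setminus X$ they are identical. Let $U$ be
a tube centered at a point of $X$ where $\nu=k.$ The first non-trivial step
for $U$ is the blow up of $B_k(U)=X\cap U.$ It produces the part of $[M;X]$
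over $U,$ on which $\nu<k,$ and from then on the two constructions are again
identical. This proves the assertions over each set of an open cover of $M.$

Both resolutions map diffeomorphically to $M$ over $\{\nu=0\},$ and in both
the preimage of this set is dense. The local identifications are therefore
unique and agree on overlaps. So do those of the bases, since the $\phi_k$
are surjective.
\end{proof}

\begin{theorem}[Albin--Melrose]\label{thm:main}
Let $M$ be a compact, $G$-connected manifold with corners with a smooth,
boundary intersection free action of a compact Lie group $G.$ Then $Y(M)$ is
a full resolution of $M.$ Its bases $B_\alpha$ are the $G$-components of the
$B_k,$ $k\ge1,$ and $\phi_\alpha$ is the restriction of $\phi_k$ to
$H_\alpha=\phi_k^{-1}(B_\alpha).$

Moreover, if minimal isotropy types are blown up successively, in any order,
then a single isotropy type remains after finitely many steps. The result is
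canonically $Y(M),$ and the $\phi_\alpha$ are the blow-down maps from the
lifted front faces to the $G$-components of the successive centers.
\end{theorem}

\begin{proof}
\emph{Isotropy.} The map
$G\backslash M_{k-1}\longrightarrow G\backslash M_k$ is a closed surjection,
and each fiber is a point or a quotient $K\backslash S.$ These fibers are
connected: $S$ is itself connected unless $k=1,$ and then $K$ exchanges its
two points because $W^K=0.$ By induction, $Y(M)=B_0$ is $G$-connected. The
isotropy type is locally constant on every $B_k,$ so $Y(M)$ and each
$B_\alpha$ have a unique isotropy type. A point of $H_\alpha$ maps
equivariantly to \eqref{eq:polar}, for a tube centered on $B_\alpha.$ By
Corollary~\ref{cor:tube} its isotropy group is conjugate to a proper subgroup
of an isotropy group of $B_\alpha.$ This proves i) of
Definition~\ref{def:full}.

\emph{Fibrations.} By \S\ref{sec:blow} the $H_k,$ and hence the $H_\alpha,$
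partition the new boundary hypersurfaces into invariant collective ones. By
Proposition~\ref{prop:fib}, $\phi_\alpha$ is an equivariant fibration, with
$\codim\phi_\alpha=k-1$ if $B_\alpha\subset B_k.$ Suppose $H_\alpha$ meets
$H_\gamma$ and $\alpha\ne\gamma.$ Distinct $G$-components of the same $B_k$
are disjoint, so we may assume $B_\alpha\subset B_j$ and $B_\gamma\subset B_k$
with $j<k,$ that is, $\codim\phi_\alpha<\codim\phi_\gamma.$ Put
\begin{equation*}
B_{\alpha\gamma}=B_\alpha\cap\phi_{jk}^{-1}(B_\gamma),\qquad
\phi_{\alpha\gamma}=\phi_{jk}\big|_{B_{\alpha\gamma}}.
\end{equation*}
By \eqref{eq:comm} with $i=0,$ we have
$H_\alpha\cap H_\gamma=\phi_\alpha^{-1}(B_{\alpha\gamma})$ and
$\phi_\gamma=\phi_{\alpha\gamma}\circ\phi_\alpha$ there. As $\phi_\alpha$ is
onto, $B_{\alpha\gamma}=\phi_\alpha(H_\alpha\cap H_\gamma).$ This set is open
and closed in $B_{jk}.$ By Proposition~\ref{prop:fib} it is therefore a
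collective boundary hypersurface of $B_\alpha,$ and $\phi_{\alpha\gamma}$ is
locally trivial. The image of $\phi_{\alpha\gamma}$ is open, closed,
invariant and non-empty, so it is all of $B_\gamma.$ Its fibers have
dimension $k-j-1.$ This proves ii).

\emph{Order of blow up.} Since $M$ is compact, the $B_k,$ $k\ge0,$ have
finitely many components in all. A point of $M$ with $\nu=k$ lifts to $B_k$
with the same isotropy group. So there are finitely many isotropy types, and
a minimal one, $X,$ exists. If $X\ne M$ then Proposition~\ref{prop:min}
applies. The manifold $[M;X]$ is compact, and it is $G$-connected because it
is an image of $Y(M).$ It has the same resolution as $M$ and, by
\eqref{eq:split}, fewer components in its centers. The process therefore
stops, at a manifold $M'$ with one isotropy type. By
Corollary~\ref{cor:tube}, $\nu=0$ on $M',$ so $M'=Y(M')=Y(M).$ Applying
\eqref{eq:split} at each step identifies the bases and the fibrations.
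\end{proof}

\begin{remark}
Compactness of $M$ was used only in the last paragraph. The proof also gives
the following further information. Removing the hypersurfaces $B_{kl},$
$l>k,$ from $B_k$ leaves $\{\nu=k\}\subset M,$ so the $B_\alpha$ compactify
the $G$-components of the non-open isotropy types of $M.$ By
Proposition~\ref{prop:fib} and \eqref{eq:comm}, the new boundary
hypersurfaces of each $B_\alpha$ are in turn compatibly fibered. Each fiber of
$\phi_\alpha$ is the resolution of the corresponding normal sphere. Finally,
if $F$ is a boundary hypersurface of $M$ with preimage $F'$ in $M_k,$ then
the lift of $F$ to $Y(M)$ meets $H_k$ in $\phi_k^{-1}(B_k\cap F'),$ a union
of fibers.
\end{remark}

For an example, let $\operatorname{SO}(3)$ act by conjugation on the closed
unit ball in the space of traceless symmetric $3\times3$ matrices. Then $\nu$
is $5$ at the origin, $2$ at the other matrices with a repeated eigenvalue,
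and $0$ elsewhere. So $B_5$ is a point and $B_2$ consists of two copies of
$[0,1]\times\bbR\mathrm P^2.$ The fibers of $\phi_2$ are circles, and the
fiber of $\phi_5$ is $\bbS^4$ blown up along two projective planes.

\section{Resolution of orbit spaces}\label{sec:quot}

Formula \eqref{eq:main} also gives the corresponding statement for the
quotient.

\begin{corollary}
In Theorem~\ref{thm:main}, the spaces $G\backslash Y(M)$ and
$G\backslash B_\alpha$ are manifolds with corners. The $\phi_\alpha$ descend
to fibrations of the collective boundary hypersurfaces
$G\backslash H_\alpha,$ and these satisfy {\rm ii)} of
Definition~\ref{def:full}.
\end{corollary}

\begin{proof}
If the isotropy type of a $G$-manifold is locally constant then, by
Corollary~\ref{cor:tube}, every tube has the form $C\times G/K.$ The factors
$C$ are charts for the quotient. They are smoothly related because the
projections $C\times G/K\longrightarrow C$ have smooth sections. Invariant
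defining functions descend to defining functions. This applies to each
$G$-component of $B_j$ and to each $K$-component of $B_j(S).$

Since $G\backslash T(Z)=C\times K\backslash Z,$ formula \eqref{eq:main} shows
that $\phi_{jk}$ descends locally to the projection
$C\times K\backslash B_j(S)\longrightarrow C.$ Thus the $\phi_\alpha$ and
$\phi_{\alpha\gamma}$ descend to fibrations, and the identities between them
persist. When $\phi_{\alpha\gamma}$ is defined, a boundary hypersurface of
$G\backslash B_\alpha$ fibers over $G\backslash B_\gamma,$ so
$\dim G\backslash B_\gamma<\dim G\backslash B_\alpha.$ The total spaces
$G\backslash H_\alpha$ and $G\backslash H_\gamma$ have equal dimension, so
the strict inequality between the fiber dimensions persists as well.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AM}
P.~Albin and R.~Melrose, \emph{Resolution of smooth group actions}, Spectral
theory and geometric analysis, Contemp. Math. \textbf{535}, Amer. Math. Soc.,
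2011, 1--26; arXiv:1012.5765.

\bibitem{AFT}
D.~Ayala, J.~Francis and H.~L. Tanaka, \emph{Local structures on stratified
spaces}, Adv. Math. \textbf{307} (2017), 903--1028; arXiv:1409.0501.

\bibitem{BR}
D.~Bergh and D.~Rydh, \emph{Functorial destackification and weak
factorization of orbifolds}, arXiv:1905.00872.

\bibitem{Davis}
M.~Davis, \emph{Smooth $G$-manifolds as collections of fiber bundles},
Pacific J. Math. \textbf{77} (1978), 315--363.

\bibitem{DM}
P.~Dimakis and R.~Melrose, \emph{Equivariant K-theory and resolution I:
Abelian actions}, arXiv:1807.08299.

\bibitem{DK}
J.~J. Duistermaat and J.~A.~C. Kolk, \emph{Lie groups}, Universitext,
Springer, Berlin, 2000.

\bibitem{Field}
M.~J. Field, \emph{Resolving actions of compact Lie groups}, Bull. Austral.
Math. Soc. \textbf{18} (1978), 243--254.

\bibitem{Janich}
K.~J\"anich, \emph{On the classification of $O(n)$-manifolds}, Math. Ann.
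\textbf{176} (1968), 53--76.

\bibitem{PTW}
H.~Posthuma, X.~Tang and K.~J.~L. Wang, \emph{Resolutions of proper
Riemannian Lie groupoids}, arXiv:1706.07843.

\end{thebibliography}

\end{document}
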